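\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\de}{\partial}
\newcommand{\CR}{C\!R}
\newcommand{\CF}{C\!F}
\newcommand{\HR}{H\!R}
\newcommand{\HF}{H\!F}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\tri}{\triangleright}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{A proof of the thin elements conjecture\\ for higher dimensional automata}
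\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Gaucher's thin elements conjecture: the branching homology and the reduced branching homology coincide for the strict $\omega$-category freely generated by any precubical set or any globular set. For a precubical set, both are Goubault's homology, and we determine the homotopy type of the branching nerve. We also show that the reduced and the formal branching complexes are isomorphic for every non-contracting $\omega$-category. The main step removes the loops of a precubical set by colouring its edges with elements of a free self-distributive system.
\end{abstract}

\section{Introduction}

A higher dimensional automaton is modelled by a precubical set $K$, in which an $n$-cube stands for $n$ actions running concurrently. Goubault \cite{Gou} detects its branchings with the complex $(\Z K_*,\de^-)$, where $\de^-=\sum_i(-1)^{i+1}\de_i^-$. For instance, if $K$ is a graph and two distinct edges $u,w$ start at the same state, then $u-w$ is a non-trivial class.

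This complex has no room for a path $u*_0v$ which prolongs $u$. Gaucher \cite{Gau00,Gau01} therefore replaces $K$ by the strict $\omega$-category $F(K)$ that it generates. He replaces the cubes of $K$ by the singular cubes $I^n\to F(K)$ which collapse no path issuing from the initial vertex. They span the \emph{branching complex} $C^-_*$. Many of them are \emph{thin}, in that their interior has dimension less than $n$. Killing the thin cubes and their boundaries gives the \emph{reduced} complex $\CR^-_*$. A third complex, the \emph{formal} complex $\CF^-_*$, is defined by generators and relations from the composition laws.

The main theorem of \cite{Gau01} says that the negative folding operator acts as the identity on $\CR^-_*$. It leads to a surjection $\CF^-_*\to\CR^-_*$. Two problems are left open there, and both are stated as conjectures in \cite{Gau03}. The first is whether this surjection is a quasi-isomorphism. The second is the \emph{thin elements conjecture}: $C^-_*\to\CR^-_*$ should be a quasi-isomorphism for the $\omega$-categories freely generated by precubical sets or by globular sets. Branching homology has since been rebuilt on topological models (see \cite{Gau25}), but to our knowledge these two problems have remained open. We obtain the following results.
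\begin{itemize}
\item For every non-contracting $\omega$-category, $\CF^-_*\to\CR^-_*$ is an isomorphism of complexes (Theorem~\ref{formal}). This contains the main theorem of \cite{Gau01}, which we do not use.
\item The thin elements conjecture holds, with no hypothesis of finiteness or acyclicity, and the branching homology of $F(K)$ is Goubault's homology of $K$ (Theorem~\ref{main}).
\item The branching nerve of $F(K)$ at a state has the homotopy type of the semi-simplicial set of cubes of $K$ starting there (Theorem~\ref{homotopy}).
\item The conjecture does not extend to all free non-contracting $\omega$-categories, nor to those with left regular composition laws (Example~\ref{bubble}).
\end{itemize}

The difficulty is visible when $K$ has exactly one cube in each dimension. The $2$-cells of $F(K)$ on a path of length $\ell$ are then the words in $\sigma_1,\dots,\sigma_{\ell-1}$ modulo the commutation of distant letters, and the $3$-cube rewrites one side of the braid relation into the other. A cell may use the same cube many times, and the theory of loop-free pasting diagrams does not apply directly. Three notions are used to deal with this.
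\begin{enumerate}
\item \emph{Cuts.} In a loop-free complex in the sense of Steiner \cite{Ste04}, the factorizations of a composite cell form, in a suitable direction, a lattice with contractible proper part. This principle is due to Campion \cite{Cam}, whose pasting theorem has been extended by Chanavat \cite{Cha}. The direction is Hadzihasanovic's frame dimension \cite{Had}. We give a direct proof of the version that we need.
\item \emph{Grids.} They form a branching version of the multisimplicial nerve, which Ara and Maltsiniotis \cite{AM} compared with Street's nerve. We compare grids with singular cubes by acyclic models.
\item \emph{Colourings.} We colour the edges of $K$ by elements of the free self-distributive system, in the manner of braid colourings \cite{Deh} and of rack spaces \cite{FRS}. Dehornoy's acyclicity theorem turns out to imply that the coloured cubes form a loop-free complex. This is what allows us to treat arbitrary precubical sets.
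\end{enumerate}

Section~\ref{prel} fixes the definitions. Cuts are studied in Section~\ref{cuts} and grids in Section~\ref{grids}. Section~\ref{comparison} compares grids with cubes. Section~\ref{colour} constructs the colourings and proves the conjecture. Section~\ref{conseq} treats the homotopy type, the mergings and the counterexamples.

\section{Preliminaries: branching complexes and Steiner complexes}\label{prel}

\subsection*{Notation}
We follow the conventions of \cite{Gau01}. An $\omega$-category $\C$ is strict and globular, and it has a single set of cells, each of finite dimension. The composite $u*_kv$ is defined when $t_ku=s_kv$. The $0$-cells are called states, and $\tr_n\C$ consists of the cells of dimension at most $n$. One says that $\C$ is \emph{non-contracting} if $s_1u$ and $t_1u$ are $1$-dimensional whenever $\dim u\geq1$. The $\omega$-category $I^n$ is generated by the faces of the $n$-cube, written as words in $\{-,0,+\}$. Its interior is $0_n$ and its initial state is $-_n$. A globular set is a presheaf on the category of globes, without degeneracies, as in \cite{Gau03}.

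\subsection{The three branching complexes}

\begin{defn}
A cell $u$ \emph{leaves} the state $\alpha$ if $\dim u\geq 1$ and $s_0u=\alpha$. The category $\B$ has for objects the pairs $(\C,\alpha)$, where $\C$ is non-contracting and $\alpha$ is a state. Its arrows are the $\omega$-functors which preserve the marked state and send cells leaving it to cells leaving it. The cube $I^n$ is marked by $-_n$.
\end{defn}

The \emph{branching complex} is $C_n^-(\C,\alpha)=\Z\B(I^n,(\C,\alpha))$, with differential $\de^-$. The condition on arrows can be tested on $1$-cells, so the direct sum of these complexes over all states is the complex of \cite{Gau01}. We always denote such a direct sum by omitting $\alpha$.

An $n$-cube $x$ is \emph{thin} if $\dim x(0_n)<n$, that is, if $x$ takes its values in $\tr_{n-1}\C$. Let $M_n^-$ be the span of the thin $n$-cubes. The \emph{reduced complex} is $\CR_n^-=C_n^-/(M_n^-+\de^-M_{n+1}^-)$. Since every $j$-cube takes its values in $\tr_j\C$, we have
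\begin{equation}\label{relative}
\CR_n^-(\C,\alpha)=H_n\bigl(C_*^-(\tr_n\C,\alpha),\,C_*^-(\tr_{n-1}\C,\alpha)\bigr).
\end{equation}
Here and below, a complex attached to $\tr_{-1}\C$ is zero.

The \emph{formal complex} has $\CF_0^-(\C,\alpha)=\Z\alpha$. For $n\geq1$, the group $\CF_n^-(\C,\alpha)$ has a generator $[u]$ for each $u\in\tr_n\C$ leaving $\alpha$. The relations are
\[
[u]=0\ \ (\dim u<n),\qquad [u*_0v]=[u],\qquad [u*_kv]=[u]+[v]\ \ (1\leq k<n),
\]
each imposed when all the symbols in it are defined. The differential sends $[u]$ to $[s_{n-1}u]-[t_{n-1}u]$ if $n\geq2$, and to $\alpha$ if $n=1$. The three complexes are functors on $\B$. Their homologies are written $H^-_*$, $\HR^-_*$ and $\HF^-_*$.

\subsection{Strong Steiner complexes}

Let $(A,d)$ be a non-negatively graded chain complex with a homogeneous basis and an augmentation $\varepsilon$, extended by zero in positive degrees. We write $z(e)$ for the coefficient of the basis element $e$ in the chain $z$, and $z\geq0$ if no coefficient is negative. Let $d^+z$ and $d^-z$ be the positive and negative parts of $dz$. The \emph{faces} of a basis element $b$ are the basis elements occurring in $db$.

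A cell $u$ of the $\omega$-category $\nu A$ is a table $(u_j^-,u_j^+)_{j\geq0}$ of chains $u_j^\pm\geq0$ of degree $j$, almost all zero, with
\[
du_{j+1}^\pm=u_j^+-u_j^-,\qquad \varepsilon u_0^\pm=1 .
\]
The cell $s_ku$ (resp.\ $t_ku$) keeps the rows $j<k$, has $u_k^-$ (resp.\ $u_k^+$) twice in row $k$, and is zero above. Composition is $u*_kv=u+v-t_ku$. The \emph{atom} of a basis element $b$ of degree $n$ is the table with $\at b_n^\pm=b$, with $\at b_j^\pm=d^\pm\at b_{j+1}^\pm$ for $j<n$, and with zeros above row $n$.

One calls $A$ a \emph{strong Steiner complex} if its atoms are cells and if its basis has a strict partial order such that $e<b<e'$ whenever $e$ occurs in $d^-b$ and $e'$ in $d^+b$. By descending induction on $j<\deg b$, one then has
\begin{equation}\label{order}
e<b\ \text{ if $e$ occurs in }\at b_j^-,\qquad b<e\ \text{ if $e$ occurs in }\at b_j^+ .
\end{equation}

\begin{thm}[{\cite[Theorems 5.6 and 6.1]{Ste04}}]\label{steiner}
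Let $A,A'$ be strong Steiner complexes. The $\omega$-functors $\nu A\to\nu A'$ correspond bijectively to the chain maps $A\to A'$ preserving $\varepsilon$ and the chains $\geq0$. Moreover $\nu A$ is freely generated by its atoms, in the sense of polygraphs.
\end{thm}

Let $A$ be a strong Steiner complex. If $\deg b>0$, then $d^\pm b\neq0$, since otherwise $\at b_0^\pm$ would vanish. Let $u$ be a cell of dimension $n\geq1$, with top chain $u_n$. If $b$ is maximal for $<$ among the elements occurring in $u_n$, the elements of $d^+b$ have positive coefficients in $du_n$. A minimal $b$ gives negative coefficients. Thus $u_{n-1}^-$ and $u_{n-1}^+$ are non-zero and distinct. By iteration, $s_ku$ and $t_ku$ are distinct cells of dimension $k$ for all $k<n$. In particular $\nu A$ is non-contracting.

The \emph{support} $\supp u$ is the smallest set of basis elements which is closed under faces and contains those occurring in the table of $u$. The formula for composition gives
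\[
\supp(u*_kv)=\supp u\cup\supp v,\qquad \dim(u*_kv)=\max(\dim u,\dim v).
\]

\subsection{Precubical sets}

For a precubical set $K$, let $AK$ be the complex whose basis is the set of cubes, with $dc=\sum_i(-1)^i(\de_i^-c-\de_i^+c)$ and $\varepsilon=1$ on vertices. The complex $Q^n$ of the standard cube $\square^n$ is the $n$-th tensor power of $Q^1$. It is a strong Steiner complex and $I^n=\nu Q^n$ \cite[Example 3.10]{Ste04}. The functor $F$ is the colimit-preserving extension of $\square^n\mapsto I^n$.

Call $K$ \emph{ordered} if its cubes have a strict partial order such that
\[
\de_i^-c<c<\de_i^+c\quad(i\text{ odd}),\qquad \de_i^+c<c<\de_i^-c\quad(i\text{ even}).
\]

\begin{lem}\label{ordered}
The $\omega$-category $F(K)$ is freely generated by the cubes of $K$. If $K$ is ordered, then $AK$ is a strong Steiner complex and $F(K)=\nu AK$.
\end{lem}

\begin{proof}
Let $K$ be ordered and let $c\in K_n$. There is no cancellation in $dc$. As in \eqref{order}, for $j<n$ the characteristic map $Q^n\to AK$ of $c$ sends the elements of $\at{0_n}_j^-$ below $c$ and those of $\at{0_n}_j^+$ above $c$. The two images therefore have no common element. By descending induction, $\at c$ is the image of $\at{0_n}$, so it is a cell. Hence $AK$ is a strong Steiner complex.

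The other assertions follow by induction on the dimension. The boundary of $\square^n$ is ordered and has dimension $n-1$, so $F(\de\square^n)=\tr_{n-1}I^n$. By Theorem~\ref{steiner}, $I^n$ is obtained from it by freely adjoining $0_n$. Attaching an $n$-cube to $K$ thus adjoins freely one $n$-cell to $F(K)$. In the ordered case, Theorem~\ref{steiner} says the same of $\nu AK$, with the same source and target.
\end{proof}

\section{Cuts in a strong Steiner complex}\label{cuts}

In this section $A$ is a strong Steiner complex, $\mu$ is a cell of $\nu A$, and $S=\supp\mu$. We write $S_{>k}$ for the set of elements of $S$ of degree greater than $k$.

\subsection{Slices}

A \emph{$j$-slice} of $\mu$ is a chain $z\geq0$ of degree $j$ such that $z-\mu_j^-$ is a boundary. Both $\mu_j^-$ and $\mu_j^+$ are slices.

\begin{lem}\label{sweep}
Let $(b_i)$ be a finite family of basis elements of degree $>j$, with repetitions allowed. Suppose that $\mu_j^+-\mu_j^-=\sum_i w_i$, where $w_i=\at{b_i}_j^+-\at{b_i}_j^-$. For each basis element $e$ of degree $j$, some $j$-slice of $\mu$ has at $e$ the coefficient
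\[
\mu_j^-(e)+\sum_i\at{b_i}_j^+(e)=\mu_j^+(e)+\sum_i\at{b_i}_j^-(e).
\]
\end{lem}

\begin{proof}
Each $w_i$ is a boundary. Put
\[
z=\mu_j^-+\sum_{b_i<e}w_i=\mu_j^+-\sum_{b_i\not<e}w_i .
\]
If $e'\leq e$, then by \eqref{order} $e'$ occurs in no $\at{b_i}_j^+$ with $b_i\not<e$, and the second expression gives $z(e')\geq0$. Otherwise $e'$ occurs in no $\at{b_i}_j^-$ with $b_i<e$, and the first expression gives $z(e')\geq0$. For $e'=e$, the second expression and \eqref{order} give the stated value.
\end{proof}

\begin{lem}\label{slices}
\begin{enumerate}
\item All the coefficients of a slice are at most $1$.
\item Every element of $S$ occurs in a slice of $\mu$.
\item If $\mu=u*_kv$, then $\supp u\cap\supp v$ has no element of degree $>k$.
\end{enumerate}
\end{lem}

\begin{proof}
If a $(j+1)$-slice $z$ is written as a sum of basis elements $b_i$, then Lemma~\ref{sweep} applies to the $b_i$, with $\at{b_i}^\pm_j=d^\pm b_i$.

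(1) We use induction on the degree. A $0$-slice has augmentation $1$, as does each basis element of degree $0$. If $z(b)\geq2$ in a $(j+1)$-slice, take $e$ in $d^+b$. Lemma~\ref{sweep} gives a $j$-slice whose coefficient at $e$ is at least $2$, a contradiction.

(2) We use descending induction on the degree. An element $e\in S$ of degree $j$ either occurs in $\mu_j^\pm$ or is a face of an element of $S$. In the second case that element occurs in a $(j+1)$-slice, and Lemma~\ref{sweep} gives a $j$-slice in which $e$ occurs.

(3) A common element of degree $j>k$ would occur in a slice of $u$ and in a slice of $v$. Their sum is a slice of $\mu$, contradicting (1).
\end{proof}

\subsection{The poset of cuts}

Let $\pi_U$ denote the projection of $A$ onto the span of a set $U$ of basis elements.

\begin{defn}
A \emph{$k$-cut} of $\mu$ is a subset $U\subset S_{>k}$ such that
\begin{itemize}
\item[(C1)] $U$ and $S_{>k}\setminus U$ are closed under taking faces of degree $>k$;
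\item[(C2)] the chain $c_U=\mu_k^-+d\pi_U\mu_{k+1}^-$ is $\geq0$.
\end{itemize}
The $k$-cuts form a poset $L_k(\mu)$ under inclusion, with least element $\varnothing$ and greatest element $S_{>k}$. Its \emph{proper part} is obtained by removing these two elements.
\end{defn}

\begin{prop}\label{chains}
The factorizations $\mu=\mu_1*_k\dots*_k\mu_p$ correspond bijectively to the chains of $k$-cuts $\varnothing=U_0\subset\dots\subset U_p=S_{>k}$, where $U_i\setminus U_{i-1}=S_{>k}\cap\supp\mu_i$. For such a factorization and $l>k$, intersection with the supports gives an isomorphism $L_l(\mu)\cong\prod_iL_l(\mu_i)$.
\end{prop}

\begin{proof}
Given a factorization, Lemma~\ref{slices}(3) shows that the sets $S_{>k}\cap\supp\mu_i$ partition $S_{>k}$. Each is closed under faces of degree $>k$. So the $U_i$ satisfy (C1), and $c_{U_i}=(\mu_i)_k^+\geq0$. Moreover $\mu_i$ is the table whose rows are
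\[
\mu_j^\pm\ \ (j<k),\qquad (c_{U_{i-1}},c_{U_i})\ \ (j=k),\qquad \pi_{U_i\setminus U_{i-1}}\mu_j^\pm\ \ (j>k).
\]
Conversely, start from a chain. By (C1), the projections commute with $d$ on chains supported in $S_{>k+1}$. It follows that these tables are cells. Their composite is $\mu$, and their supports in degrees $>k$ are the sets $U_i\setminus U_{i-1}$.

For $l>k$, conditions (C1) and (C2) involve only degrees $>k$. They therefore split along the above partition.
\end{proof}

A cell of positive dimension is \emph{decomposable} if it equals $u*_kv$ for some $k$ and some $u,v$ both of dimension $>k$. Otherwise it is \emph{indecomposable}. By Proposition~\ref{chains}, $\mu$ is decomposable if and only if some $L_k(\mu)$ has more than two elements. Atoms of positive degree are indecomposable, by (C1).

\begin{prop}\label{contractible}
If $\mu$ is decomposable, the proper part of some $L_k(\mu)$ is non-empty and contractible.
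\end{prop}

\begin{proof}
Let $b_1,\dots,b_r$ be the elements of $S$ which are not faces of elements of $S$, and put $S_i=\supp\at{b_i}$. We have $r\geq2$, since otherwise (C1) would allow only trivial cuts. Let $k$ be the largest degree of an element lying in two of the $S_i$, with $k=-1$ if there is none. Put $J=\{i:\deg b_i>k\}$. The sets $S_i\cap S_{>k}$, for $i\in J$, partition $S_{>k}$. Let $\pi_i$ be the corresponding projections.

We claim that $\pi_i\mu_j^\pm=\at{b_i}_j^\pm$ for $j>k$. This is clear for $j>\deg b_i$. Let $j=\deg b_i$. Then $b_i$ occurs in $\mu_j^-$ or $\mu_j^+$ but not in their difference $d\mu_{j+1}^-$, so Lemma~\ref{slices}(1) gives the claim. Now let $k<j<\deg b_i$, and suppose the claim holds for $j+1$. Applying $d$ gives
\[
\pi_i\mu_j^+-\pi_i\mu_j^-=\at{b_i}_j^+-\at{b_i}_j^- .
\]
The two chains on the right have no common element, so $\pi_i\mu_j^\pm=\at{b_i}_j^\pm+z$ with $z\geq0$. Suppose that some $e\in S_i$ occurs in $z$, and take a $j$-slice $v$ of $\at{b_i}$ in which $e$ occurs. Then $\mu_j^--\at{b_i}_j^-+v$ is a slice of $\mu$ with coefficient at least $2$ at $e$. This is impossible, and the claim follows.

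If $k=-1$, the claim gives $\varepsilon\mu_0^-=r\geq2$. So $k\geq0$. The sets satisfying (C1) are the unions of the sets $S_i\cap S_{>k}$, and we identify them with the subsets $U$ of $J$. By the claim,
\[
c_U=\mu_k^-+\sum_{i\in U}\bigl(\at{b_i}_k^+-\at{b_i}_k^-\bigr),\qquad c_J=\mu_k^+ .
\]
Lemmas~\ref{sweep} and \ref{slices}(1) give, for each $e$ of degree $k$,
\[
\mu_k^-(e)+\sum_{i\in J}\at{b_i}_k^+(e)=\mu_k^+(e)+\sum_{i\in J}\at{b_i}_k^-(e)\leq1 .
\]
Say that $i$ \emph{produces} $e$ if $e$ occurs in $\at{b_i}_k^+$, and \emph{consumes} $e$ if $e$ occurs in $\at{b_i}_k^-$. Each $e$ has at most one producer and at most one consumer. A consumed element either has a producer or occurs in $\mu_k^-$, but not both.

Write $i\to i'$ if $i$ produces an element that $i'$ consumes. Then $b_i<b_{i'}$ by \eqref{order}, so this relation generates a partial order on $J$. By the preceding paragraph, $c_U\geq0$ if and only if $U$ is a lower set for this order.

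The order is not discrete. If it were, we would have $\mu_k^-\geq\sum_{i\in J}\at{b_i}_k^-$. Take $e\in S_i\cap S_{i'}$ of degree $k$, with $i\neq i'$. Then $i,i'\in J$, because $e$ is neither $b_i$ nor $b_{i'}$. Take $k$-slices $v,v'$ of $\at{b_i},\at{b_{i'}}$ in which $e$ occurs. The slice $\mu_k^--\at{b_i}_k^--\at{b_{i'}}_k^-+v+v'$ contradicts Lemma~\ref{slices}(1).

The set $J_0$ of minimal elements of $J$ is therefore in the proper part of $L_k(\mu)$. The map $U\mapsto U\cap J_0$ is order-preserving and sends the proper part into itself. The inclusions $U\supset U\cap J_0\subset J_0$ contract the proper part.
\end{proof}

\section{The grid complex}\label{grids}

\subsection{Definition}

Let $p=(p_0,p_1,\dots)$ be a sequence of natural numbers, almost all zero. Put $p'=(p_1,p_2,\dots)$ and $|p|=\sum_kp_k$. Define the $\omega$-category $\theta_p$ to be a point if $p_0=0$. Otherwise it has states $0,\dots,p_0$, and the $\omega$-category of cells from $i$ to $j$ is $(\theta_{p'})^{j-i}$ for $i\leq j$ and is empty for $i>j$.

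A \emph{grid} of size $p$ in $\C$ is an $\omega$-functor $\theta_p\to\C$. Let $n$ be the first index with $p_n=0$. A grid is then a $p_0\times\dots\times p_{n-1}$ array of cells of $\tr_n\C$, in which neighbours in direction $k$ are $*_k$-composable. The whole array has a \emph{composite} $\mu$. Equivalently, the grid is an iterated factorization: $\mu$ is cut into $p_0$ factors for $*_0$, each of these into $p_1$ factors for $*_1$, and so on, the last factors lying in $\tr_n\C$.

Grids form a multisimplicial set, the multisimplicial nerve of $\C$. In direction $k$, an inner face composes two adjacent slabs of the array. An outer face deletes the first or the last slab, and it takes $t_k$ or $s_k$ when there is only one slab.

\begin{defn}
For $p_0\geq1$, mark $\theta_p$ by $0$ and put $G_p(\C,\alpha)=\B(\theta_p,(\C,\alpha))$. Keep all the simplicial operators in the directions $k\geq1$. In direction $0$, keep those induced by the maps of ordinals which send $0$, and only $0$, to $0$. This gives a multisimplicial set indexed by $(p_0-1,p_1,p_2,\dots)$, in which the first slab in direction $0$ is never deleted. The \emph{grid complex} $G_*(\C,\alpha)$ is its unnormalized total complex, with $G_p$ placed in degree $|p|$, augmented by $\Z\alpha$ in degree $0$.
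\end{defn}

\begin{lem}\label{gridformal}
On $\B$ there is a natural isomorphism
\[
H_n\bigl(G_*(\tr_n\C,\alpha),\,G_*(\tr_{n-1}\C,\alpha)\bigr)\cong\CF_n^-(\C,\alpha).
\]
The connecting homomorphisms are, up to sign, the differentials of $\CF^-_*$.
\end{lem}

\begin{proof}
The case $n=0$ is clear, so let $n\geq1$. A grid of size $p$ lies in $\tr_{n-1}\C$ unless $p_0,\dots,p_{n-1}$ are all positive. So the relative complex vanishes below degree $n$. In degree $n$ only the size $1_n=(1,\dots,1,0,\dots)$, with $n$ ones, occurs. A basis consists of the $n$-dimensional cells leaving $\alpha$.

In degree $n+1$, the size is $1_n$ with the entry of some index $k$ increased by one. The faces in the other directions lie in $\tr_{n-1}\C$. If $k\geq n$, the two faces in direction $k$ are equal and cancel. If $k<n$, the grid is a $*_k$-composable pair $(u,v)$. Its boundary is $\pm([u]-[u*_kv]+[v])$ for $k\geq1$, and $\pm([u]-[u*_0v])$ for $k=0$.

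For $k=0$, the pair is an arrow of $\B$ exactly when $u$ and $u*_0v$ leave $\alpha$. Indeed, as $\C$ is non-contracting, replacing $u$ or $v$ by its $1$-source or $1$-target does not affect whether the composite has positive dimension. We have thus obtained exactly the relations of $\CF_n^-$.

Finally, for $n\geq2$ the only faces of a grid $u$ of size $1_n$ which may lie outside $\tr_{n-2}\C$ are $s_{n-1}u$ and $t_{n-1}u$. For $n=1$ the connecting map is the augmentation.
\end{proof}

\subsection{Locally loop-free $\omega$-categories}

An $\omega$-functor $f$ is \emph{discrete Conduch\'e} \cite{Gue20} if every factorization $f(w)=u*_kv$ is the image of exactly one factorization of $w$. Such a functor preserves dimensions. Indeed, if $\dim f(w)\leq k$, then $s_kw*_kw$ and $w*_kt_kw$ lift the same factorization, so $w=s_kw$. It therefore preserves and reflects decomposability.

\begin{defn}
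An $\omega$-category $\C$ is \emph{locally loop-free} if each of its cells is in the image of a discrete Conduch\'e $\omega$-functor $\nu A\to\C$, with $A$ a strong Steiner complex.
\end{defn}

Let $\C$ be locally loop-free. Lifting cells shows that $\C$ is non-contracting and that $\dim(u*_kv)=\max(\dim u,\dim v)$. If $\mu=u*_kv$, call $u$ a \emph{proper factor} of $\mu$ if $\dim v>k$, and $v$ a proper factor if $\dim u>k$. A factor which is not proper equals $\mu$.

The \emph{rank} of $\mu$ is the greatest length of a sequence starting at $\mu$ in which each term is a proper factor of the preceding one. It is finite: such a sequence lifts to $\nu A$, where the supports decrease strictly by Lemma~\ref{slices}(3).

The composite of a face of a grid is a factor of the composite of the grid. So the rank of the composite filters $G_*(\C,\alpha)/\Z\alpha$. The associated graded complex is $\bigoplus_\mu G^\mu$, the sum being over the cells leaving $\alpha$. Here $G^\mu$ is spanned by the grids with composite $\mu$, and a face with another composite counts as zero.

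\begin{prop}\label{graded}
If $\mu$ is decomposable, then $G^\mu$ is acyclic. If $\mu$ is indecomposable of dimension $n$, the homology of $G^\mu$ is $\Z$, concentrated in degree $n$ and generated by the grid $\mu$ of size $1_n$.
\end{prop}

\begin{proof}
A grid with composite $\mu$ is an arrow of $\B$ exactly when its first slab in direction $0$ has a composite of positive dimension. This follows from non-contraction, the connectedness of $\theta_{p'}$ and the formula for $\dim(u*_0v)$. Iterated factorizations lift uniquely along a discrete Conduch\'e functor, and dimensions are preserved. We may therefore assume that $\C=\nu A$. Put $S=\supp\mu$.

Apply Proposition~\ref{chains} in direction $0$, then in direction $1$, and so on. At step $k$, its second assertion identifies $L_k(\mu)$ with the product of the posets $L_k$ of the factors obtained so far. Hence the grids of size $p$ with composite $\mu$ correspond bijectively to the families of chains of cuts
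\[
\varnothing=U_0^k\subset\dots\subset U_{p_k}^k=S_{>k}\qquad(k\geq0).
\]
Explicitly, $U_i^k$ is the part of degree $>k$ of the supports of the first $i$ slabs in direction $k$. A chain with $p_k=0$ exists only if $\dim\mu\leq k$, as it should.

An inner face in direction $k$ deletes a term of the $k$-th chain and leaves the other chains unchanged. An outer face keeps the composite exactly when the first two, or the last two, terms of that chain coincide, and it then deletes one of them. The condition of being an arrow of $\B$ is $U_1^0\neq\varnothing$.

For $k\geq1$, let $N_k$ be the nerve of $L_k(\mu)$, and let $N_k'$ consist of the chains which miss $\varnothing$ or miss $S_{>k}$. Let $N_0$ be the nerve of $L_0(\mu)\setminus\{\varnothing\}$, and let $N_0'$ consist of the chains which miss $S_{>0}$. We have shown that $G^\mu$ is the tensor product of the relative chain complexes of the pairs $(N_k,N_k')$, shifted by one.

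All the $N_k$ are contractible, and $(N_k,N_k')=(\Delta^0,\varnothing)$ for $k\geq\dim\mu$. If $\mu$ is indecomposable, the pair is $(\Delta^0,\varnothing)$ for $k=0$ and $(\Delta^1,\de\Delta^1)$ for $0<k<n$. If $\mu$ is decomposable, take $k$ as in Proposition~\ref{contractible}. Then $N_k'$ is the proper part of $L_k(\mu)$ if $k=0$, and its suspension otherwise. In both cases $N_k'$ is contractible. The K\"unneth formula concludes the proof.
\end{proof}

\begin{cor}\label{cellular}
Let $\C$ be locally loop-free.
\begin{enumerate}
\item For $n\geq1$, the indecomposable $n$-cells leaving $\alpha$ form a basis of $\CF_n^-(\C,\alpha)$.
\item $H_j(G_*(\tr_m\C,\alpha))=0$ for $j>m$.
\item $H_*(G_*(\C,\alpha))\cong\HF_*^-(\C,\alpha)$.
\end{enumerate}
\end{cor}

\begin{proof}
For $n\geq1$, the complex $G_*(\tr_n\C,\alpha)/G_*(\tr_{n-1}\C,\alpha)$ is filtered by rank, and its graded pieces are the $G^\mu$ with $\dim\mu=n$. By Proposition~\ref{graded}, its homology is concentrated in degree $n$, where it is free on the indecomposable cells. Lemma~\ref{gridformal} gives (1). Assertions (2) and (3) follow by the usual argument for cellular homology.
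\end{proof}

\section{Relation between the grid complex and the branching complex}\label{comparison}

The \emph{models} are the objects $I^n$, for $n\geq1$, and $\theta_p$, for $p_0\geq1$, of $\B$. We have $\theta_p=\nu A_p$ for the following strong Steiner complex \cite{Ste07}. If $p_0=0$, then $A_p=\Z$. Otherwise its basis consists of the vertices $[0],\dots,[p_0]$ and of the pairs $(i,b)$, of degree $\deg b+1$, where $1\leq i\leq p_0$ and $b$ is a basis element of $A_{p'}$. The differential is $d(i,b)=[i]-[i-1]$ if $\deg b=0$, and $d(i,b)=(i,db)$ otherwise.

\begin{lem}\label{quotient}
Let $(\nu A,\alpha)$ be a model, and let $A'$ be spanned by the basis elements $b$ with $s_0\at b\neq\alpha$. Then $A'$ is a subcomplex, and $[u]\mapsto u_n$ defines an isomorphism $\CF_*^-(\nu A,\alpha)\cong(A/A',-d)$.
\end{lem}

\begin{proof}
For $I^n$, the group $A'$ is spanned by the words containing a $+$. For $\theta_p$, it is spanned by all the basis elements except $[0]$ and the $(1,b)$. It is a subcomplex in both cases.

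No cell of positive dimension ends at $\alpha$. So a cell $v$ with $s_0v\neq\alpha$ is a composite of atoms from $A'$, and its table lies in $A'$. The map therefore respects the relations. It anticommutes with the differentials, because $du_n=u_{n-1}^+-u_{n-1}^-$.

Every cell is a composite of atoms, so the relations show that the $n$-dimensional atoms leaving $\alpha$ generate $\CF_n^-$ for $n\geq1$. They are sent to a basis.
\end{proof}

\begin{lem}\label{models}
The complexes $C_*^-$ and $G_*$ are acyclic on every model.
\end{lem}

\begin{proof}
Let $(\nu A,\alpha)$ be a model and let $\tau\neq\alpha$ be its last vertex. There is a map $h$ of degree $1$ on $A$, preserving the chains $\geq0$, such that
\[
dh+hd=\tau\varepsilon-\Id .
\]
On $Q^1$, it sends the vertex $-$ to the edge and the other basis elements to zero. On $Q^n=Q^1\otimes Q^{n-1}$, put $h(x\otimes y)=h(x)\otimes y+\varepsilon(x)\,({+})\otimes h(y)$. On $A_p$, let $h'$ and $\tau'$ be the data for $A_{p'}$, with $h'=0$ if $A_{p'}=\Z$, and put
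\[
h[i]=\sum_{j>i}(j,\tau'),\qquad h(i,b)=(i,h'b).
\]
The identity follows in each case by induction, on substituting the formula for $d$.

By Theorem~\ref{steiner}, an arrow $I^m\to(\nu A,\alpha)$ of $\B$ is a chain map $x:Q^m\to A$ preserving $\varepsilon$ and the chains $\geq0$, which sends $-_m$, and no other vertex, to $\alpha$. Define $\chi x:Q^{m+1}\to A$ on the words $-w$, $0w$, $+w$ by
\[
\chi x(-w)=x(w),\qquad \chi x(0w)=hx(w),\qquad \chi x(+w)=\varepsilon(w)\tau .
\]
This is again such a chain map. We have $\de_1^-\chi x=x$ and $\de_{i+1}^-\chi x=\chi\de_i^-x$. Thus $\chi$ contracts $C_*^-$.

By Corollary~\ref{cellular}(3) and Lemma~\ref{quotient}, the homology of $G_*$ is that of $A/A'$. For $I^n$, this is the $n$-th tensor power of the acyclic complex $Q^1/\Z({+})$. For $\theta_p$, it is the shifted augmented complex of $A_{p'}$, which is acyclic because of $h'$.
\end{proof}

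\begin{thm}\label{equivalence}
The functors $C_*^-$ and $G_*$ on $\B$ are naturally chain homotopy equivalent.
\end{thm}

\begin{proof}
Both are equal to $\Z$ in degree $0$. In each positive degree, both are direct sums of functors $\Z\B(m,-)$, with $m$ a model. Both are acyclic on the models. The theorem of acyclic models \cite{EM} applies, with degree $0$ as the augmentation.
\end{proof}

\begin{thm}\label{formal}
For every non-contracting $\omega$-category $\C$, the map $\ev:x\mapsto[x(0_n)]$ is an isomorphism of complexes $\CR_*^-(\C)\to\CF_*^-(\C)$.
\end{thm}

\begin{proof}
Equation~\eqref{relative}, Theorem~\ref{equivalence} and Lemma~\ref{gridformal} give isomorphisms $\varphi_n:\CR_n^-\to\CF_n^-$, natural on $\B$. Let $n\geq1$. By Lemma~\ref{quotient}, the group $\CF_n^-(I^n,-_n)$ is infinite cyclic, generated by $[0_n]$. So $\varphi_n(\Id_{I^n})=c[0_n]$ for an integer $c$. Naturality gives $\varphi_n=c\ev$, and surjectivity for $I^n$ forces $c=\pm1$. Hence $\ev$ is well defined and bijective.

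By naturality again, it is enough to check on $\Id_{I^n}$ that $\ev$ commutes with the differentials. This follows from Lemma~\ref{quotient}, since $-d(0_n)\equiv\sum_i(-1)^{i+1}\de_i^-(0_n)$ modulo the words containing a $+$.
\end{proof}

In particular, two branching cubes with the same interior are equal in $\CR_*^-$. The folding operator $\Phi_n^-$ of \cite{Gau01} preserves interiors, so it acts as the identity. The cube $\square_n^-(u)$ of \cite{Gau01} has interior $u$, so the surjection $\square^-_*:\CF^-_*\to\CR^-_*$ is the inverse of $\ev$.

\begin{thm}\label{thinlocal}
If $\C$ is locally loop-free, every cycle which is an integer combination of thin cubes is the boundary of such a combination. The map $C_*^-(\C)\to\CR_*^-(\C)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
A cycle in $M_n^-$ is an $n$-cycle of $C_*^-(\tr_{n-1}\C)$. By Theorem~\ref{equivalence} and Corollary~\ref{cellular}(2), it bounds in that complex, all of whose $(n+1)$-cubes are thin.

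Now let $t+\de^-t'$ be a cycle, with $t\in M_n^-$ and $t'\in M_{n+1}^-$. Then $t$ is a cycle, so $t+\de^-t'\in\de^-M_{n+1}^-$. The kernel of $C_*^-\to\CR_*^-$ is therefore acyclic.
\end{proof}

\section{Removing the loops of a precubical set}\label{colour}

\subsection{The precubical set of colourings}

Let $(R,\tri)$ be the free system on one generator $o$ for the identity
\[
a\tri(b\tri c)=(a\tri b)\tri(a\tri c).
\]
Let $\prec$ be the transitive relation generated by the inequalities $a\prec a\tri b$.

\begin{thm}[Dehornoy \cite{Deh}]\label{dehornoy}
The relation $\prec$ on $R$ is irreflexive.
\end{thm}

This had been proved earlier by Laver \cite{Lav} from a large cardinal axiom. Dehornoy's proof uses no such axiom.

Put $R^+=\{a:o\prec a\}$. By induction on the length of $a$, it contains every product $a\tri b$. Every endomorphism of $R$ preserves $\prec$. The maps $\lambda_a=a\tri(-)$ are endomorphisms, and they satisfy
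\begin{equation}\label{LD}
\lambda_b\lambda_a=\lambda_{b\tri a}\lambda_b .
\end{equation}

\begin{defn}
A \emph{colouring} of $\square^n$ gives each edge a colour in $R^+$ and each vertex a label in $\End(R)$, subject to two rules.
\begin{itemize}
\item[(X1)] If an edge of colour $a$ starts at a vertex labelled $y$, it ends at a vertex labelled $y\lambda_a$.
\item[(X2)] Consider a square with directions $i<j$. If the path following $j$ and then $i$ has colours $(b,a)$, then the path following $i$ and then $j$ has colours $(b\tri a,b)$.
\end{itemize}
The colourings form a precubical set $X$, whose face maps are given by restriction.
\end{defn}

The path $s_1(0_n)$ of $I^n$ follows the directions $n,n-1,\dots,1$. Its edge in direction $i$ is the word $-\dots-0+\dots+$, with the $0$ in place $i$.

\begin{lem}\label{extension}
Every choice of colours and labels on $s_1(0_n)$ satisfying (X1) extends uniquely to a colouring of $\square^n$.
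\end{lem}

\begin{proof}
Let $a_i$ be the given colour in direction $i$. Rule (X2) says two things about the colour of an edge in direction $i$. It does not depend on the coordinates $l<i$. When a coordinate $j>i$ changes from $+$ to $-$, it is acted on by $\lambda_b$, where $b$ is the colour in direction $j$ of the square so swept out. All the colours are thus determined, by descending induction on $i$.

For existence, give the edge $k_1\dots k_{i-1}0k_{i+1}\dots k_n$ the colour $\Lambda_n\cdots\Lambda_{i+1}(a_i)$, where $\Lambda_l=\lambda_{a_l}$ if $k_l=-$ and $\Lambda_l=\Id$ if $k_l=+$. In a square with directions $i<j$, put $W=\Lambda_n\cdots\Lambda_{j+1}$. Both edges in direction $j$ have colour $Wa_j$. Those in direction $i$ have colours $Wz$ and $W(a_j\tri z)=Wa_j\tri Wz$, for some $z$. This is (X2).

The labels are determined by the initial one and (X1). They are well defined by \eqref{LD}, because two directed paths in a cube with the same ends differ by a sequence of squares.
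\end{proof}

\begin{prop}\label{Xordered}
The precubical set $X$ is ordered.
\end{prop}

\begin{proof}
For a vertex labelled $y$, put $\rho(y)=y(o)$. For a cube $c$ of positive dimension, choose an edge of $c$ in direction $1$, with colour $a$ and initial label $y$, and put $\rho(c)=y(a)$. This does not depend on the edge. Indeed, two opposite edges in direction $1$ of a square give the values $y(b\tri a)$ and $y\lambda_b(a)$, which are equal. Consequently
\begin{equation}\label{rho1}
\rho(\de_j^\pm c)=\rho(c)\qquad(j\geq2).
\end{equation}
We also have
\begin{equation}\label{rho2}
\rho(\de_1^-c)\prec\rho(c)\prec\rho(\de_1^+c).
\end{equation}
For an edge, this is the image under $y$ of $o\prec a\prec a\tri o$. In higher dimension, consider the initial square with directions $1,2$, coloured as in (X2), with initial label $y$. Then \eqref{rho2} is the image under $y$ of
\[
b\prec b\tri a\prec(b\tri a)\tri b .
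\]

For $c\in X_n$ and $1\leq i\leq n+1$, put $\rho_i(c)=\rho((\de_1^-)^{i-1}c)$. For $i\leq j\leq n$, the cubical identities give $(\de_1^-)^{i-1}\de_j^\pm=\de_{j-i+1}^\pm(\de_1^-)^{i-1}$. By \eqref{rho1} and \eqref{rho2},
\[
\rho_i(\de_j^\pm c)=\rho_i(c)\quad(i<j),\qquad \rho_j(\de_j^-c)\prec\rho_j(c)\prec\rho_j(\de_j^+c).
\]
Declare $c<c'$ if, for some $j$, we have $\rho_i(c)=\rho_i(c')$ for all $i<j$, and
\[
\rho_j(c)\prec\rho_j(c')\ \text{ if $j$ is odd},\qquad \rho_j(c')\prec\rho_j(c)\ \text{ if $j$ is even}.
\]
This relation is transitive, and it is irreflexive by Theorem~\ref{dehornoy}. It places the faces of each cube as required.
\end{proof}

\subsection{Lifting the cells}

Let $K$ be any precubical set. Put $K'_n=K_n\times X_n$, and let $f:F(K')\to F(K)$ be induced by the projection. The precubical set $K'$ is ordered by comparing second components. So $F(K')=\nu AK'$ by Lemma~\ref{ordered}.

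\begin{prop}\label{lifting}
The $\omega$-functor $f$ is surjective and discrete Conduch\'e.
\end{prop}

\begin{proof}
The cells of dimension at most $1$ are the edge paths, and $f$ preserves their lengths. We define an $\omega$-category $E$ over $F(K)$. A cell of $E$ is a pair $(u,\phi)$, where $u$ is a cell of $F(K)$. The function $\phi$ assigns to each path $\gamma$ over $s_1u$ a cell $\phi(\gamma)$ over $u$, with $s_1\phi(\gamma)=\gamma$. The dimensions of the $\phi(\gamma)$ are required to be bounded.

The $k$-source of $(u,\phi)$ is $(s_ku,\Id)$ for $k\leq1$ and $(s_ku,s_k\circ\phi)$ for $k\geq2$. Targets are defined in the same way. The composite of $(u,\phi)$ and $(v,\psi)$ lies over $u*_kv$ and is given by
\begin{equation}\label{comp}
(\phi*_k\psi)(\gamma)=
\begin{cases}
\phi(\gamma_1)*_0\psi(\gamma_2)&\text{if }k=0,\\
\phi(\gamma)*_1\psi(t_1\phi(\gamma))&\text{if }k=1,\\
\phi(\gamma)*_k\psi(\gamma)&\text{if }k\geq2.
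\end{cases}
\end{equation}
Here $\gamma=\gamma_1*_0\gamma_2$ is the unique splitting over $s_1u*_0s_1v$. Evaluated at $\gamma$, each axiom of an $\omega$-category for $E$ becomes the same axiom in $F(K')$. For the interchange law one uses that $t_1$ commutes with $*_0$, and that $*_k$-composable cells have the same $1$-target when $k\geq2$.

We construct an $\omega$-functor $F(K)\to E$, $u\mapsto(u,\phi_u)$, such that
\begin{equation}\label{unique}
\phi_{f(w)}(s_1w)=w\qquad\text{for every cell $w$ of $F(K')$.}
\end{equation}
In dimensions at most $1$, take $\phi_u=\Id$. Suppose that the functor is defined, and that \eqref{unique} holds, in dimensions less than $n$, where $n\geq2$. For $c\in K_n$, let $\phi_c(\gamma)$ be the unique cube over $c$ with $1$-source $\gamma$, given by Lemma~\ref{extension}.

The source and target of $(c,\phi_c)$ are the images of $s_{n-1}c$ and $t_{n-1}c$. For $n=2$ this is the definition. For $n\geq3$ it is \eqref{unique}, applied to $s_{n-1}\phi_c(\gamma)$ and $t_{n-1}\phi_c(\gamma)$. By freeness, the functor extends to dimension $n$. Equation~\eqref{unique} holds for cubes, and it is stable under composition by \eqref{comp}. So it holds in dimension $n$.

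Every path of $K$ can be coloured, so every cell $u$ has a lift $\phi_u(\gamma)$. If $f(w)=u*_kv$, then $w=(\phi_u*_k\phi_v)(s_1w)$, and \eqref{comp} lifts the factorization. Now let $w=u'*_kv'$ be any lift of it. The path $s_1u'$ is determined by $s_1w$, so $u'$ is determined by \eqref{unique}. Then $s_1v'$ is determined, and so is $v'$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{thm}\label{main}
Let $\C$ be the $\omega$-category freely generated by a precubical set or by a globular set. Then $\C$ is locally loop-free, the thin elements conjecture holds for $\C$, and
\[
H_*^-(\C)\cong\HR_*^-(\C)\cong\HF_*^-(\C).
\]
For a precubical set $K$, the canonical map $(\Z K_*,\de^-)\to C_*^-(F(K))$ is a quasi-isomorphism, and it induces an isomorphism $(\Z K_*,\de^-)\cong\CR_*^-(F(K))$.
\end{thm}

\begin{proof}
For a precubical set, local loop-freeness is Proposition~\ref{lifting}.

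Let $Y$ be a globular set. A cell of the free $\omega$-category on $Y$ is a pair $(T,x)$, where $T$ is a globular pasting diagram and $x:T\to Y$ is a map of globular sets. Composition glues the diagrams \cite[Section 8.1]{Lei}. The factorizations of $(T,x)$ therefore correspond to the decompositions of $T$, whatever $x$ is. Hence every map of globular sets induces a discrete Conduch\'e functor. The cell $(T,x)$ is the image of $(T,\Id)$ under the functor induced by $x$. Finally, the free $\omega$-category on $T$ is of the form $\nu A$, with $A$ a strong Steiner complex \cite{Ste07}.

Theorems~\ref{thinlocal} and \ref{formal} now apply in both cases.

The cubes of positive dimension of $K$ are indecomposable in $F(K)$, since they lift to atoms. They are the only indecomposable cells, since the cubes generate $F(K)$. By Corollary~\ref{cellular}(1), the composite
\[
(\Z K_*,\de^-)\longrightarrow C_*^-(F(K))\longrightarrow\CR_*^-(F(K))\cong\CF_*^-(F(K))
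\]
is an isomorphism. The second arrow is a quasi-isomorphism, hence so is the first.
\end{proof}

\section{Some consequences and two counterexamples}\label{conseq}

\subsection{The cube and the mergings}

The following two computations were left open in \cite{Gau01}.

\begin{cor}
For all $n\geq0$ and $j>0$, one has $H_j^-(I^n)=\HR_j^-(I^n)=0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{main} to $\square^n$. At each non-final vertex, Goubault's complex is the shifted augmented chain complex of a simplex. At the final vertex it is $\Z$, in degree $0$.
\end{proof}

The merging complexes of $\C$ are the branching complexes of the $\omega$-category obtained by exchanging all sources with all targets. This operation preserves the two classes of free $\omega$-categories considered here. Theorems~\ref{formal} and \ref{main} therefore hold for mergings too.

\subsection{The homotopy type of the branching nerve}

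Let $\Ne(\C,\alpha)$ be the realization of the semi-simplicial set $q\mapsto\B(I^{q+1},(\C,\alpha))$, with faces $\de_1^-,\dots,\de_{q+1}^-$. Forgetting degeneracies does not change homotopy types, so $\coprod_\alpha\Ne(\C,\alpha)$ has the homotopy type of the branching simplicial nerve of \cite{Gau01}. Let $K_\alpha$ be the semi-simplicial set whose $q$-simplices are the $(q+1)$-cubes of $K$ with initial state $\alpha$.

\begin{thm}\label{homotopy}
For every precubical set $K$ and every state $\alpha$, the canonical map $|K_\alpha|\to\Ne(F(K),\alpha)$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Let $\G(\C,\alpha)$ be the realization of the multisimplicial set $(G_p(\C,\alpha))_p$. We omit the marked states.

\emph{Step 1: attaching the cells.} Let $\C$ be locally loop-free, let $\mu$ leave $\alpha$, and use the notation of the proof of Proposition~\ref{graded}. A multisimplex of $\prod_kN_k$ is a family of chains of cuts. For $k<\dim\mu$, complete the $k$-th chain by $\varnothing$ on the left and $S_{>k}$ on the right. Take the corresponding grid with composite $\mu$. Then delete its first and last slabs in these directions, except for the first slab in direction $0$.

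This defines a multisimplicial map $\prod_kN_k\to(G_p)_p$. The families having no component in any $N_k'$ go bijectively to the grids with composite $\mu$. The others go to grids whose composite is an iterated proper factor of $\mu$. Thus $\G(\C)$ is built by attaching the product pair $\prod_k(N_k,N_k')$ for each $\mu$, after its proper factors.

If $\mu$ is decomposable, some $N_k'\subset N_k$ is a homotopy equivalence, and the attachment does not change the homotopy type. If $\mu$ is indecomposable of dimension $n$, we attach a disc of dimension $n-1$.

The proper factors of an $n$-cube have dimension less than $n$. We can therefore attach the $n$-cubes before the other $n$-dimensional cells. It follows that for $T=\G$ the square
\begin{equation}\label{square}
\begin{array}{ccc}
\coprod_cT(\tr_{n-1}I^n)&\longrightarrow&\coprod_cT(I^n)\\
\downarrow&&\downarrow\\
T(\tr_{n-1}F(K))&\longrightarrow&T(\tr_nF(K))
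\end{array}
\end{equation}
is a homotopy pushout, where $c$ runs over the $n$-cubes starting at $\alpha$.

\emph{Step 2: the models are contractible.} The operator $\chi$ of Lemma~\ref{models} is a cone, so $\Ne$ is contractible on the models.

Suppose that $\G(I^m)$ is contractible for $1\leq m<n$. Choose maps $\Delta^{m-1}\to\G(I^m)$ for these $m$, compatible with faces. They induce natural maps $|K_\alpha|\to\G(F(K))$ for $\dim K<n$. These are homotopy equivalences, by \eqref{square}, the gluing lemma and induction on the skeleta. Taking $K=\de\square^n$, we see that $\G(I^n)$ is, up to homotopy, a sphere $S^{n-2}$ with one $(n-1)$-disc attached. It is acyclic by Lemma~\ref{models}, hence contractible.

In $\theta_p$, the cells from $0$ to $j\geq2$ are decomposable. By Step 1, $\G(\theta_p)\simeq\G(\theta_{(1,p')})$, and the latter space is the multisimplicial nerve of $\theta_{p'}$. This nerve is contractible by induction on the dimension. Indeed, in its first direction it is levelwise equivalent to the nerve of the ordinal $\{0,\dots,p_1\}$.

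\emph{Step 3: comparison.} Replace $\G$ by the naturally equivalent realization which ignores degeneracies. Then both $\Ne$ and $\G$ are built by attaching functors $\B(m,-)\times D^j$, with $m$ a model and $D^j$ a disc. By Step 2, natural maps between them, and natural homotopies, extend over each disc. So $\Ne$ and $\G$ are naturally homotopy equivalent, and \eqref{square} is a homotopy pushout for $T=\Ne$ as well. Since each $\Ne(I^n)$ with $n\geq1$ is contractible, the gluing lemma and induction on the skeleta of $K$ finish the proof.
\end{proof}

\subsection{Limits of the result}

The first example is the suspension of an example of Ara and Maltsiniotis in polygraphic homology, reported in the introduction of \cite{Gue21}.

\begin{ex}\label{bubble}
Let $\C$ be freely generated by two states $\alpha,\beta$, a $1$-cell $e$ from $\alpha$ to $\beta$, and a $3$-cell whose $2$-source and $2$-target are both $e$. It is non-contracting. The cells from $\alpha$ to $\beta$ are indexed by $\N$, and both $*_1$ and $*_2$ are addition. Hence $G_p(\C,\alpha)=\N^{p_1p_2}$. This is the double bar construction of $\N$, whose realization is a $K(\Z,2)$. By Theorem~\ref{equivalence}, $H_5^-(\C)\cong\Z$. But every $5$-cube is thin, so $\HR_5^-(\C)=0$.

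The conjecture thus fails for general non-contracting polygraphs. All the composition laws of $\C$ are cancellative, so this also answers negatively the question of \cite[Section 3]{Gau01} on left regular composition laws. Finally, the example shows why a globular set must be understood as in \cite{Gau03}. If the source of a generator is allowed to be degenerate, as the one-sorted definition of \cite{Gau01} would permit, then $\C$ is itself free on a globular set.
\end{ex}

\begin{rem}
The same conjecture is made in \cite{Gau03} for the \emph{globular} nerve, which is the Street nerve of the $\omega$-category of paths. That variant is false. Let $K$ consist of two squares with a common boundary, going from $\alpha$ to $\beta$, followed by two such squares going from $\beta$ to $\gamma$. The paths from $\alpha$ to $\gamma$ form the category $D\times D$, where $D$ is a pair of parallel arrows. Its nerve is a torus, so it has non-zero homology in degree $2$, although all its $2$-simplices are thin.
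\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} D. Ara and G. Maltsiniotis, \emph{Comparaison des nerfs $n$-cat\'egoriques}, arXiv:2010.00266.

\bibitem{Cam} T. Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

\bibitem{Cha} C. Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.

\bibitem{Deh} P. Dehornoy, \emph{Braid groups and left distributive operations}, Trans. Amer. Math. Soc. 345 (1994), 115--150.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{Trunks and classifying spaces}, Appl. Categ. Structures 3 (1995), 321--356.

\bibitem{Gau00} P. Gaucher, \emph{Homotopy invariants of higher dimensional categories and concurrency in computer science}, Math. Structures Comput. Sci. 10 (2000), 481--524.

\bibitem{Gau01} P. Gaucher, \emph{Combinatorics of branchings in higher dimensional automata}, Theory Appl. Categ. 8 (2001), 324--376.

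\bibitem{Gau03} P. Gaucher, \emph{The branching nerve of HDA and the Kan condition}, Theory Appl. Categ. 11 (2003), 75--106.

\bibitem{Gau25} P. Gaucher, \emph{Branching spaces of precubical sets}, arXiv:2508.14839.

\bibitem{Gou} E. Goubault, \emph{The geometry of concurrency}, PhD thesis, 1995.

\bibitem{Gue20} L. Guetta, \emph{Polygraphs and discrete Conduch\'e $\omega$-functors}, arXiv:1812.05332.

\bibitem{Gue21} L. Guetta, \emph{Homology of strict $\omega$-categories}, PhD thesis, Universit\'e de Paris, 2021, arXiv:2104.12662.

\bibitem{Had} A. Hadzihasanovic, \emph{Combinatorics of higher-categorical diagrams}, arXiv:2404.07273.

\bibitem{Lav} R. Laver, \emph{The left distributive law and the freeness of an algebra of elementary embeddings}, Adv. Math. 91 (1992), 209--231.

\bibitem{Lei} T. Leinster, \emph{Higher operads, higher categories}, Cambridge University Press, 2004.

\bibitem{Ste04} R. Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004), 175--200.

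\bibitem{Ste07} R. Steiner, \emph{Simple omega-categories and chain complexes}, Homology Homotopy Appl. 9 (2007), 451--465.

\end{thebibliography}

\end{document}
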